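\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\FZ}{\mathrm{FZ}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Independence of the Faber--Zagier relations]{Linear independence of the Faber--Zagier relations, and the rank of Faber's pairing}
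\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Faber--Zagier relations are expected to form a basis of the kernel of the socle pairing on polynomials in the $\kappa$ classes of $\cM_g$, in all degrees $k\le (g-2)/2$. We prove that they are linearly independent for $k\le 4(g+1)/9$, and that all but an exponentially small fraction of them are independent up to the middle degree. In the opposite direction, we bound the rank of the pairing from below, in every degree, by a count of partitions with large Dyson rank. Both results follow from one vanishing theorem for symmetric rational functions on a hyperplane. The expected statement is not proved in full.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem on the moduli space $\cM_g$ of smooth curves of genus $g\ge2$ is to count the relations among the $\kappa$ classes. Let $\Lambda=\QQ[\kappa_1,\kappa_2,\ldots]$, with $\deg\kappa_i=i$. The dimension of $\Lambda_k$ is the number $p(k)$ of partitions of $k$, and the tautological ring $R^*(\cM_g)$ is the image of $\Lambda$ in the rational Chow ring of $\cM_g$. By Looijenga~\cite{Lo} and Faber~\cite{Fa}, $R^{g-2}(\cM_g)$ is one-dimensional. Multiplication gives \emph{Faber's pairing}
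\[
\Lambda_k\times\Lambda_{g-2-k}\longrightarrow R^{g-2}(\cM_g)\cong\QQ .
\]
We denote by $I^k_g\subset\Lambda_k$ its kernel, and by $\rho_g(k)=p(k)-\dim I^k_g$ its rank. Since $\rho_g(k)=\rho_g(g-2-k)$, it is enough to consider $2k\le g-2$. The entries of the matrix of the pairing are known explicitly, but there is no proven formula for its rank.

The study of this matrix led Faber and Zagier to an explicit list of polynomials, recalled in Subsection~\ref{ss:FZ}, which Pandharipande and Pixton~\cite{PP} proved to vanish in $R^*(\cM_g)$. If $\FZ^k_g$ is the span of those of degree $k$, then
\[
\FZ^k_g\ \subset\ \ker\bigl(\Lambda_k\to R^k(\cM_g)\bigr)\ \subset\ I^k_g .
\]
Throughout the paper we let
\[
e:=3k-g-1 .
\]
The list has $a(e)$ members in degree $k$, where $a(e)$ is the number of partitions of $e$ with no part in $\{5,8,11,\ldots\}$. (For $e<0$ we set $a(e)=p(e)=0$.) The following prediction goes back to the computations of Faber and Zagier; see~\cite{Fa} and~\cite{JP}.

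\begin{conj}
If $2k\le g-2$, the Faber--Zagier relations of degree $k$ are linearly independent and span $I^k_g$. Hence $\dim R^k(\cM_g)=\rho_g(k)=p(k)-a(e)$.
\end{conj}

The two halves of the conjecture give opposite inequalities. Our main result concerns the first half.

\begin{thmA}
\begin{enumerate}
\item If $k\le 4(g+1)/9$, the Faber--Zagier relations of degree $k$ are linearly independent. In particular $\dim R^k(\cM_g)\le p(k)-a(e)$.
\item There are absolute constants $C,c>0$ such that, if $2k\le g-2$ and $e\ge0$, then
\[
\dim\FZ^k_g\ \ge\ \bigl(1-C\exp(-c\sqrt e)\bigr)\,a(e).
\]
\end{enumerate}
\end{thmA}

The same method gives a bound towards the second half. Recall that the \emph{Dyson rank} of a partition is its largest part minus its number of parts~\cite{Dy}.

\begin{thmB}
Let $k\ge1$ and $2k\le g-2$. Then $\rho_g(k)$ is at least the number of partitions of $g-2-k$ whose Dyson rank is $\ge g-3-2k$. Moreover $\rho_g(k)\ge p(k)-p(e)$ and $\rho_g(k)\ge p(k)/2$.
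\end{thmB}

\begin{corC}
Let $2k\le g-2$.
\begin{enumerate}
\item Faber's pairing has rank $p(k)$ if and only if $3k\le g$.
\item The conjecture holds if $3k\le g+5$.
\item If $k\le4(g+1)/9$, then $p(k)-p(e)\le\rho_g(k)\le\dim R^k(\cM_g)\le p(k)-a(e)$.
\end{enumerate}
\end{corC}

\begin{remintro}
These results fall short of the conjecture in two ways. Exact independence is proved up to degree $4(g+1)/9$, rather than $(g-2)/2$. The upper bound $p(e)$ for $\dim I^k_g$ equals the expected value $a(e)$ only for $e\le4$.
\end{remintro}

Let us compare with earlier work. Faber checked by computer that the Faber--Zagier relations span the kernel of the pairing for $g\le23$, see~\cite{PP}. For arbitrary $g$, Morita~\cite{Mo} and Ionel~\cite{Io} showed that $\kappa_k$ is decomposable if $3k>g$, and homological stability shows that there are no relations if $3k\le g$, see~\cite{Bo}. Stability says nothing about the pairing, whose maximal rank for $3k\le g$ is part of the conjectures of~\cite{Fa}. Pixton~\cite{Pi} has recently proved that $R^*(\cM_{25})$ is not Gorenstein, so the pairing does not determine the whole ring. This does not affect the conjecture above. Janda and Pixton~\cite{JP} showed that $\rho_g(k)$ also enters the rank of the socle pairing for curves of compact type.

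Both theorems are proved by the same mechanism. A linear dependence among the Faber--Zagier relations gives a symmetric rational function on a hyperplane $t_0+\cdots+t_s=m$, with few poles, which vanishes at the lattice points of a simplex. So does an element of $I_g^k$. We restrict such a function to the first slice $t_s=d$ on which it is not identically zero. Vanishing on the earlier slices forces the restriction to have fewer poles, so that it is a function of the same kind in one variable less. Iterating, we reach a line, where it suffices to count zeros and poles. Filtering symmetric functions by successive specializations is a familiar device, used for instance by Feigin and Stoyanovsky~\cite{FS}. Triangularity arguments were applied to $\kappa$ classes by Pandharipande~\cite{Pa}, in the case of compact type.

\subsection*{Structure of the paper}
Section~\ref{s:sym} contains the result on symmetric rational functions, and makes no reference to curves. In Section~\ref{s:FZ} we apply it with poles at $\frac16,\frac56,\frac76,\frac{11}6,\ldots$ and prove Theorem~A. In Section~\ref{s:pair} we write Faber's pairing as a residue, apply the same result with poles at the negative half-integers, and prove Theorem~B and Corollary~C.

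\subsection*{Future work}
The constant $4/9$ comes from relations indexed by a partition with one very large part. To go further, one should use the vanishing on slices after the first non-zero one. Similarly, the proof of Theorem~B uses only the first non-vanishing derivative of the residue. One will have to use the higher ones in order to replace $p(e)$ by $a(e)$.

\section{Symmetric rational functions on a hyperplane}\label{s:sym}

We introduce spaces of symmetric rational functions with prescribed poles, and we bound the subspace of those which vanish on a lattice simplex.

\subsection{Definitions, and statement of the result}
Let $\NN=\{0,1,2,\ldots\}$. Fix distinct numbers $x_1,x_2,\ldots\in\QQ\setminus\ZZ$ and a non-decreasing function $w\colon\NN\to\NN\cup\{\infty\}$ such that
\begin{equation}\label{e:data}
w(0)=0,\qquad w(j)\ge\max\{j,x_j\}\quad\text{for } j\ge1 .
\end{equation}
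Let $\pi_0(t)=1$, and $\pi_j(t)=1/(t-x_j)$ for $j\ge1$. For $\bj=(j_0,\ldots,j_s)\in\NN^{s+1}$ we set
\[
\pi_\bj=\prod_a\pi_{j_a}(t_a),\qquad w(\bj)=\sum_a w(j_a),\qquad x_\bj=\sum_{j_a\ne0}x_{j_a},\qquad |\bj|=\sum_aj_a .
\]
Thus $x_\bj\le w(\bj)$. Let $\Pi_s(m)$ be the affine hyperplane $t_0+\cdots+t_s=m$.

\begin{definition}
A pair $(m,h)\in\ZZ\times\NN$ is \emph{admissible} if $h+x_j<m$ for every $j\ge1$ with $w(j)\le h$. For such a pair and $s\ge1$, we let $H_s(m,h)$ be the space of restrictions to $\Pi_s(m)$ of the functions
\begin{equation}\label{e:phi}
\phi=\sum_{w(\bj)\le h}c_\bj\,\pi_\bj ,
\end{equation}
where $c_\bj\in\QQ$ is invariant under permutations of the entries of $\bj$.
\end{definition}

If $(m,h)$ is admissible and $w(d)\le h$, then $(m-d,h-w(d))$ is admissible, because $w(d)\ge d$.

\begin{definition}
For $d\in\NN$, let $\Delta_d=\prod_{a=0}^s\prod_{i=0}^{d-1}(t_a-i)$. Given $\phi\in H_s(m,h)$, we write $\ord\phi\ge d$ if $\phi/\Delta_d$ is regular on the complement in $\Pi_s(m)$ of the hyperplanes $t_a=x_j$.
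\end{definition}

This is a linear condition on $\phi$. If $s\ge2$, the factors of $\Delta_d$ define distinct prime divisors of $\Pi_s(m)$, none of which is of the form $t_a=x_j$. By symmetry, $\ord\phi\ge d$ then means that $\phi$ vanishes identically on the slices $t_s=0,\ldots,t_s=d-1$. Notice also that $\phi$ is regular at all integer points.

The rest of the section is devoted to the proof of the following bound.

\begin{proposition}\label{p:key}
Let $(m,h)$ be admissible, $s\ge1$ and $q\in\NN$. Let $U\subset H_s(m,h)$ be a subspace. Suppose that every $\phi\in U$ has $\ord\phi\ge q$, and vanishes at all integer points of $\Pi_s(m)$ whose coordinates are $\ge q$. Then $\dim U$ is at most the number of sequences of integers $\nu=(\nu_1\ge\cdots\ge\nu_s)$ such that
\[
\nu_s\ge q,\qquad w(\nu)\le h,\qquad |\nu|+\nu_1>m .
\]
\end{proposition}

\subsection{Partial fractions}

\begin{lemma}\label{l:two}
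Suppose that a finite sum $\sum c_\bj\pi_\bj$, not necessarily symmetric, vanishes identically on $\Pi_s(m)$. Then $c_\bj=0$ for every $\bj$ with at least two zero entries.
\end{lemma}

\begin{proof}
Given such a $\bj$, there is a line $L\subset\Pi_s(m)$ on which $t_a=x_{j_a}$ if $j_a\neq0$, and on which all the other coordinates are non-constant. Multiply the sum by $\prod_{j_a\ne0}(t_a-x_{j_a})$ and restrict to $L$. The value of the result at the point at infinity of $L$ is $c_\bj$.
\end{proof}

If no entry of $\bj$ is zero and $x_\bj\ne m$, then on $\Pi_s(m)$ we have
\begin{equation}\label{e:pf}
\pi_\bj=\frac1{m-x_\bj}\sum_{b=0}^s\ \prod_{a\ne b}\pi_{j_a}(t_a).
\end{equation}
The condition $x_\bj\neq m$ holds if $(m,h)$ is admissible and $w(\bj)\le h$, since then $x_\bj\le h+x_{j_0}<m$. It follows that every element of $H_s(m,h)$ has an expression~\eqref{e:phi} in which each $\bj$ has a zero entry. We call such an expression \emph{reduced}.

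\subsection{Restriction to a slice}

\begin{lemma}\label{l:slice}
Let $(m,h)$ be admissible, $s\ge2$, and let $\phi\in H_s(m,h)$ have $\ord\phi\ge d$. If $w(d)>h$, then $\phi=0$. If $w(d)\le h$, then
\[
\phi|_{t_s=d}\in H_{s-1}(m-d,h-w(d)),\qquad \ord(\phi|_{t_s=d})\ge d .
\]
\end{lemma}

\begin{proof}
Choose a reduced expression of $\phi$, and write its coefficients as $c_{\bj,j}$, with $\bj\in\NN^s$ and $j\in\NN$. Regard $t=t_s$ as a parameter. Apply~\eqref{e:pf}, in the variables $t_0,\ldots,t_{s-1}$ of sum $m-t$, to the terms in which $\bj$ has no zero entry; these terms have $j=0$. We get an identity of rational functions on $\Pi_s(m)$
\begin{equation}\label{e:exp}
\phi=\sum_\bj C_\bj(t)\,\pi_\bj(t_0,\ldots,t_{s-1}),
\end{equation}
where $\bj$ runs through the elements of $\NN^s$ with a zero entry and with $w(\bj)\le h$. By the symmetry of the coefficients,
\begin{equation}\label{e:C}
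C_\bj(t)=
\begin{cases}
\sum\limits_{j=0}^{J}c_{\bj,j}\,\pi_j(t)&\text{if $\bj$ has at least two zeros,}\\[2mm]
c_{\bj,0}+\sum\limits_{j=1}^{J}c_{\bj,j}\bigl(\pi_j(t)+\pi_j(m-x_\bj-t)\bigr)&\text{if $\bj$ has exactly one zero.}
\end{cases}
\end{equation}
Here $J$ is the largest integer such that $w(\bj)+w(J)\le h$. The function $C_\bj$ does not depend on the order of the entries of $\bj$.

We claim that $C_\bj=0$ if $w(\bj)+w(d)>h$. Notice that in this case $J<d$.

Suppose first that $\bj$ has at least two zeros. For $0\le i\le J$ we have $\phi|_{t_s=i}=0$. Applying Lemma~\ref{l:two} to the original expression of $\phi$, with $t_s=i$, we get $C_\bj(i)=0$. Thus $C_\bj$ has $J+1$ zeros and at most $J$ poles, and it is bounded at infinity. Hence $C_\bj=0$.

Suppose next that $\bj$ has exactly one zero, say $j_0=0$. Let $L\subset\Pi_s(m)$ be the line defined by $t_a=x_{j_a}$ for $1\le a\le s-1$, with coordinate $t=t_s$, and let
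\[
\psi=\phi\cdot\prod_{a=1}^{s-1}(t_a-x_{j_a}),\qquad D=\prod_{i=0}^{J}(t_0-i)(t_s-i).
\]
On $L$ we have $t_0=m-x_\bj-t$, and hence $\psi|_L=C_\bj$. Consider a point of $L$ at which $D$ vanishes, say with $t_s=i\le J$. By~\eqref{e:data} we have $i+x_\bj\le w(J)+w(\bj)\le h$. So at this point $t_0\ge m-h$, which is larger than every $x_j$ with $w(j)\le h$. Since $t_s$ is an integer, it follows that $\psi$ is regular at this point. The same holds with $t_0$ and $t_s$ interchanged. Now $\psi$ vanishes on each of the distinct prime divisors defined by the factors of $D$, because $J<d$. Therefore $\psi/D$ is regular at all zeros of $D|_L$, and $C_\bj$ has at least $2J+2$ zeros, counted with multiplicity. By~\eqref{e:C} it has at most $2J$ poles and is bounded at infinity. Hence $C_\bj=0$, and the claim is proved.

If $w(d)>h$, the claim gives $\phi=0$. Otherwise, only the $\bj$ with $w(\bj)\le h-w(d)$ remain in~\eqref{e:exp}. For these we have $m-x_\bj-d\ge m-h$, so that $C_\bj$ is regular at $t=d$. Setting $t=d$ shows that $\phi|_{t_s=d}$ belongs to $H_{s-1}(m-d,h-w(d))$. The statement on the order follows by restricting $\phi/\Delta_d$ to the slice.
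\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}
For $d\ge q$ let $U_d=\{\phi\in U\mid\ord\phi\ge d\}$, so that $U_q=U$. We argue by induction on $s$.

Let $s=1$, and let $J$ be the largest integer with $w(J)\le h$. An element of $U$ has at most $2J$ poles and is bounded at infinity, while an element of $U_d$ has at least $2d$ zeros. Thus $U_d=0$ if $w(d)>h$. If $\phi\in U_d$, then $\phi/\Delta_d$ is symmetric, and hence it is a rational function of $t_0t_1$. On $\Pi_1(m)$ we have $(t_0-d)(t_1-d)=t_0t_1-d(m-d)$. It follows that $\phi\in U_{d+1}$ if and only if $\phi/\Delta_d$ vanishes at $(m-d,d)$. Hence $\dim U_d/U_{d+1}\le1$. If $2d\le m$, then $\Delta_d(m-d,d)\neq0$, while $\phi(m-d,d)=0$ by hypothesis; thus $U_d=U_{d+1}$. So $\dim U$ is at most the number of $d\ge q$ with $w(d)\le h$ and $2d>m$, as required.

Let $s\ge2$. By Lemma~\ref{l:slice}, $U_d=0$ if $w(d)>h$. If $w(d)\le h$, restriction to $t_s=d$ embeds $U_d/U_{d+1}$ in $H_{s-1}(m-d,h-w(d))$, and the image satisfies the hypotheses of the proposition with $d$ in place of $q$. By induction, $\dim U_d/U_{d+1}$ is at most the number of sequences $\nu$ as in the statement with $\nu_s=d$. We conclude by summing over $d$.\qed

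\section{The Faber--Zagier relations}\label{s:FZ}

We write the Faber--Zagier relations in the basis of monomial symmetric functions. Their coordinates turn out to be values of rational functions to which Proposition~\ref{p:key} applies. From now on $N:=2-2g$.

\subsection{The monomial basis}
Identify $\Lambda$ with the ring of symmetric functions in variables $z_1,z_2,\ldots$ by setting $\kappa_i=-\sum_l z_l^i$. The monomial symmetric functions $m_\lambda$, for $\lambda$ a partition of $k$, form a basis of $\Lambda_k$. Given a series $b=1+\sum_{i\ge1} b_iz^i$ with coefficients in a $\QQ$-algebra, write $\log b=\sum_i s_iz^i$, and let
\begin{equation}\label{e:E}
E(b):=\exp\Bigl(-\sum_{i\ge1}s_i\kappa_i\Bigr)=\prod_lb(z_l)=\sum_\lambda m_\lambda\prod_ib_{\lambda_i}.
\end{equation}
Clearly $E(bb')=E(b)E(b')$. We denote by $\ell(\lambda)$ the number of parts of $\lambda$.

\subsection{The relations and their coordinates}\label{ss:FZ}
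Let $A_i=\frac{(6i)!}{(3i)!(2i)!}$, let $\bp=(p_1,p_3,p_4,p_6,\ldots)$ be variables indexed by the positive integers which are not congruent to $2$ modulo $3$, and let
\[
\Psi=(1+p_3z+p_6z^2+\cdots)\sum_{i\ge0}A_iz^i+(p_1+p_4z+p_7z^2+\cdots)\sum_{i\ge0}\frac{6i+1}{6i-1}A_iz^i=\sum_{i\ge0}\Psi_iz^i .
\]
Write $\log\Psi=\sum_{i\ge0}\gamma_iz^i$ with $\gamma_i\in\QQ[[\bp]]$, and set $\kappa_0=2g-2$. For a partition $\sigma$ with no part congruent to $2$ modulo $3$, let $\FZ(k,\sigma)\in\Lambda_k$ be the coefficient of $z^k\bp^\sigma$ in $\exp(-\sum_{i\ge0}\gamma_i\kappa_iz^i)$.

\begin{theorem}[Pandharipande--Pixton~{\cite[Theorem 1]{PP}}]
The polynomial $\FZ(k,\sigma)$ vanishes in $R^k(\cM_g)$ if $g-1+|\sigma|<3k$ and $g\equiv k+|\sigma|+1\pmod 2$.
\end{theorem}

These are the \emph{Faber--Zagier relations}. The two conditions say that $e-|\sigma|$ is even and non-negative. Adding $(e-|\sigma|)/2$ parts equal to $2$ to $\sigma$, we see that there are $a(e)$ relations of degree $k$.

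Since $\Psi_0=1-p_1$ is invertible, Equation~\eqref{e:E} applies to $\Psi/\Psi_0$. It gives
\begin{equation}\label{e:FZm}
\FZ(k,\sigma)=\sum_{\lambda\vdash k}m_\lambda\cdot[\bp^\sigma]\Bigl(\Psi_0^{N-\ell(\lambda)}\prod_i\Psi_{\lambda_i}\Bigr).
\end{equation}

Let $\omega(j)=\lfloor3j/2\rfloor$. For $j=1,2,3,\ldots$ this lists the indices $1,3,4,6,\ldots$ in order. In the present section the poles are
\[
x_j=\frac{2\omega(j)-1}{6}.
\]
Notice that $x_j<\omega(j)/3\le j/2$.

\begin{lemma}\label{l:h}
There are rational functions $\eta_1,\eta_2,\ldots$ such that
\[
\Psi_t=A_t\Bigl(1+\sum_{j\ge1}p_{\omega(j)}\eta_j(t)\Bigr)\qquad\text{for all }t\in\NN,
\]
and such that $\eta_j$ is a linear combination of $\pi_0,\ldots,\pi_j$ in which $\pi_j$ has non-zero coefficient.
\end{lemma}

\begin{proof}
We have $A_t/A_{t-1}=12(6t-1)(6t-5)/t$. Hence we may take
\[
\eta_{2i}(t)=\prod_{l=0}^{i-1}\frac{t-l}{12\,(6(t-l)-1)(6(t-l)-5)},\qquad
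\eta_{2i+1}(t)=\eta_{2i}(t)\,\frac{6(t-i)+1}{6(t-i)-1},
\]
where $\eta_0=1$. Both vanish at $t=0,\ldots,i-1$, as they should, and both are bounded at infinity. Since $x_{2l+1}=l+\frac16$ and $x_{2l+2}=l+\frac56$, the poles of $\eta_j$ are simple, they lie among $x_1,\ldots,x_j$, and they include $x_j$.
\end{proof}

\subsection{A criterion for independence}
Let $w\colon\NN\to\NN\cup\{\infty\}$ be non-decreasing, with $w(0)=0$ and $w(j)\ge j$. Then~\eqref{e:data} holds. If $\sigma$ has parts $\omega(j_1),\omega(j_2),\ldots$, we call $\sum_iw(j_i)$ the \emph{$w$-weight} of $\sigma$, or of $\bp^\sigma$.

\begin{proposition}\label{p:ind}
Suppose that $(k,h)$ is admissible, and that every partition $\nu$ with $w(\nu)\le h$ satisfies $|\nu|+\nu_1\le k$. Then the polynomials $\FZ(k,\sigma)$, for $\sigma$ of $w$-weight at most $h$, are linearly independent.
\end{proposition}

\begin{proof}
Let $S$ be the quotient of $\QQ[\bp]$ by the ideal spanned by the monomials of $w$-weight greater than $h$. It is a finite-dimensional local ring, in which $\Psi_0$ is a unit. By~\eqref{e:FZm}, a linear dependence is a non-zero linear form $\Theta$ on $S$ such that
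\[
\Theta\Bigl(\Psi_0^{N-\ell(\lambda)}\prod_i\Psi_{\lambda_i}\Bigr)=0\qquad\text{for all }\lambda\vdash k .
\]
Take $s=h+1$, and define the non-zero linear form $\Theta'(y)=\Theta(\Psi_0^{N-s-1}y)$. Let
\[
\phi(t_0,\ldots,t_s)=\Theta'\Bigl(\prod_{a=0}^s\bigl(1+\sum_{j\ge1}p_{\omega(j)}\eta_j(t_a)\bigr)\Bigr).
\]
By Lemma~\ref{l:h}, $\phi$ has the form~\eqref{e:phi}. The products $\prod_a\eta_{j_a}(t_a)$ are linearly independent, and every monomial which is non-zero in $S$ has at most $h$ factors. Hence all the values of $\Theta'$ on such monomials appear as coefficients of these products in $\phi$, and $\phi\ne0$. Each $\bj\in\NN^{h+2}$ with $w(\bj)\le h$ has at least two zero entries. By Lemma~\ref{l:two}, $\phi$ defines a non-zero element of $H_s(k,h)$.

On the other hand, let $t\in\NN^{s+1}$ have sum $k$, and let $\lambda$ be the partition formed by its non-zero entries. Then
\[
\phi(t)\prod_aA_{t_a}=\Theta'\Bigl(\prod_a\Psi_{t_a}\Bigr)=\Theta\Bigl(\Psi_0^{N-\ell(\lambda)}\prod_i\Psi_{\lambda_i}\Bigr)=0 .
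\]
Proposition~\ref{p:key}, with $q=0$ and $U=\QQ\phi$, gives a partition $\nu$ with $w(\nu)\le h$ and $|\nu|+\nu_1>k$. This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem A}
(1): We may assume that $e\ge0$. The hypothesis is equivalent to $4e\le3k$. We apply Proposition~\ref{p:ind} with $w=\omega$ and $h=e$, so that the $w$-weight of $\sigma$ is $|\sigma|$. The pair $(k,e)$ is admissible, because $\omega(j)\le e$ implies $e+x_j<4e/3\le k$.

Let $\nu$ be a partition with $\omega(\nu)\le e$. Since $\omega(\nu)=|\nu|+\sum_i\lfloor\nu_i/2\rfloor$, we have
\[
|\nu|+\nu_1\le e+\lceil\nu_1/2\rceil .
\]
Moreover $3\lceil\nu_1/2\rceil-2\le\omega(\nu_1)\le e$, so that $\lceil\nu_1/2\rceil\le\lceil e/3\rceil$. Hence $|\nu|+\nu_1\le\lceil4e/3\rceil\le k$. It follows that all the $\FZ(k,\sigma)$ with $|\sigma|\le e$, of either parity, are linearly independent.

\smallskip
(2): Here $e\le k-3$. Let $J=\lfloor k/4\rfloor$ and $h=k-J$. Let $w(j)=j$ for $j\le J$, and $w(j)=\infty$ for $j>J$. If $j\ge1$ and $w(j)\le h$, then $h+x_j<h+J=k$. If $w(\nu)\le h$, then $|\nu|+\nu_1\le h+J=k$. Thus Proposition~\ref{p:ind} applies.

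Suppose that $|\sigma|\le e$, that $\sigma$ has at most $e/4$ parts, and that each part is at most $e/4$. If $\omega(j)$ is a part, then $j\le\omega(j)\le k/4$ and $j\le(2\omega(j)+1)/3$. So the $w$-weight of $\sigma$ is at most $(2e+e/4)/3=3e/4\le h$. The relations indexed by such $\sigma$ are therefore linearly independent.

It remains to count the other relations; there are none if $e=0$. If $\sigma$ has more than $e/4$ parts, then more than $e/8$ of them belong to $\{1,3,4,6,7\}$. So each of the excluded $\sigma$ has a part $i$, of multiplicity $r$, with $ir>e/40$. Delete these $r$ parts from the partition of $e$ associated to $\sigma$. Since the function $a$ is non-decreasing, we find that at most $e^2a(\lfloor39e/40\rfloor)$ relations are excluded. The parts allowed in the definition of $a$ have density $2/3$ and greatest common divisor $1$, and hence $\log a(e)\sim\frac{2\pi}3\sqrt e$ by~\cite{Er}. The result follows.\qed

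\section{Faber's pairing}\label{s:pair}

We express the pairing as a residue which depends on a power series $f$, and we differentiate it repeatedly at $f=u^{1/2}$. Up to the end of Subsection~\ref{ss:B} we let $n:=g-2-k$, and we assume that $1\le k\le n$. Thus $e=2k-n-3$.

\subsection{The pairing as a residue}
Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ be a partition. For a permutation $\tau\in\mathfrak S_\ell$, let $\kappa_{\lambda,\tau}$ be the product, over the cycles $\gamma$ of $\tau$, of the classes $\kappa_{\sum_{i\in\gamma}\lambda_i}$. The following formula was conjectured by Faber~\cite{Fa}. Getzler and Pandharipande~\cite{GP} deduced it from the Virasoro constraints, and a direct proof is in~\cite{LX}.

\begin{theorem}\label{t:faber}
If $|\lambda|=g-2$, then in $R^{g-2}(\cM_g)$
\[
\sum_{\tau\in\mathfrak S_\ell}\kappa_{\lambda,\tau}=\frac{(2g-3+\ell)!\,(2g-1)!!}{(2g-1)!\,\prod_i(2\lambda_i+1)!!}\,\kappa_{g-2}.
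\]
\end{theorem}

Let $I$ be the operator $u^\alpha\mapsto u^{\alpha+1}/(\alpha+1)$, defined for $\alpha\in\frac12+\ZZ$. It commutes with $d/du$. We write $\Res$ for the coefficient of $u^{-1}$, and $(y)_i=y(y+1)\cdots(y+i-1)$.

Let $\mathcal G$ be the vector space with basis the Laurent monomials $y_0^{N-\ell(\lambda)}\prod_iy_{\lambda_i}$, for $\lambda\vdash k$. For $G\in\mathcal G$ we set $G[f]=G(f,If,\ldots,I^kf)$.

\begin{lemma}\label{l:res}
The kernel $I^k_g$ is isomorphic to the space $\mathcal K$ of those $G\in\mathcal G$ such that $\Res G[f]=0$ for every $f=u^{1/2}(1+f_1u+f_2u^2+\cdots)$ with coefficients in a $\QQ$-algebra.
\end{lemma}

\begin{proof}
The expression of monomial symmetric functions in terms of power sums reads
\[
|\Aut\lambda|\,m_\lambda=(-1)^\ell\sum_{\tau\in\mathfrak S_\ell}\kappa_{\lambda,\tau}.
\]
Let $N_\lambda=N(N-1)\cdots(N-\ell+1)/|\Aut\lambda|$. This is the coefficient of $\prod_iy_{\lambda_i}$ in $(1+\sum_{i\ge1} y_i)^N$, and it is non-zero because $N<0$. We have
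\[
N(N-1)\cdots(N-\ell+1)=(-1)^\ell\frac{(2g-3+\ell)!}{(2g-3)!},\qquad (2i+1)!!=2^i(3/2)_i .
\]
By Theorem~\ref{t:faber}, we may normalize the evaluation $\epsilon\colon\Lambda_{g-2}\to R^{g-2}(\cM_g)\cong\QQ$ so that $\epsilon(m_\lambda)=N_\lambda/\prod_i(3/2)_{\lambda_i}$. Extend $\epsilon$ by zero to the other degrees. Since $I^iu^{1/2}=u^{i+1/2}/(3/2)_i$ and $N/2=1-g$, Equation~\eqref{e:E} gives
\[
\epsilon(E(b))=\Res\bigl(b(I)u^{1/2}\bigr)^N .
\]
Let $f=b(I)u^{1/2}$. Replace $b$ by $b'b$, and compare the coefficients of $\prod_ib'_{\lambda_i}$. We get
\[
\epsilon\bigl(m_\lambda E(b)\bigr)=N_\lambda\Res\Bigl(f^{N-\ell(\lambda)}\prod_iI^{\lambda_i}f\Bigr).
\]
Now $P\in\Lambda_k$ lies in $I^k_g$ if and only if $\epsilon(PE(b))=0$ for all $b$, and $b\mapsto f$ is a bijection onto the series in the statement. The lemma follows.
\end{proof}

\subsection{Derivatives of the residue}
We use the notation of Section~\ref{s:sym} with
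\[
x_j=\tfrac12-j,\qquad w(j)=j .
\]
Every pair $(m,k)$ with $m\ge k$ is admissible. Let $v(t)$ be the vector with entries $v_i(t)=1/(t+\frac12)_i$, for $0\le i\le k$. Thus $I^iu^{t-1/2}=v_i(t)u^{t+i-1/2}$. The function $v_i$ is a linear combination of $\pi_0,\ldots,\pi_i$ in which $\pi_i$ has non-zero coefficient.

Given $G\in\mathcal G$ and $s\ge0$, let $D^{s+1}G$ be the $(s+1)$-st derivative of $G$ at the point $v(1)$, viewed as a symmetric multilinear form, and let
\[
\phi_s(t_0,\ldots,t_s)=D^{s+1}G\bigl(v(t_0),\ldots,v(t_s)\bigr).
\]
Each monomial of $G$ has weight $k$, if $y_i$ has weight $i$. Hence $\phi_s$ has the form~\eqref{e:phi} with $h=k$. We denote by $\bar\phi_s$ its restriction to $\Pi_s(n+s+1)$. So $\bar\phi_0$ is the number $\phi_0(n+1)$, and $\bar\phi_s\in H_s(n+s+1,k)$ for $s\ge1$.

Let $t_0,\ldots,t_s$ be integers, and let
\begin{equation}\label{e:f}
f=u^{1/2}+\sum_{a=0}^s\varepsilon_au^{t_a-1/2},\qquad \varepsilon_a^2=0 .
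\end{equation}
Since $G$ has degree $N$ and weight $k$, and $N/2+k=-n-1$, we have
\begin{equation}\label{e:coef}
[\varepsilon_0\cdots\varepsilon_s]\,G[f]=\phi_s(t_0,\ldots,t_s)\,u^{-n-1+\sum_a(t_a-1)} .
\end{equation}

\begin{lemma}\label{l:der}
Let $G\in\mathcal G$.
\begin{enumerate}
\item If $G\in\mathcal K$, then $\bar\phi_s$ vanishes at all integer points whose coordinates are $\ge2$. In particular $\bar\phi_0=0$.
\item If $s\ge1$ and $\bar\phi_{s-1}=0$, then $\ord\bar\phi_s\ge2$.
\item If $\bar\phi_s=0$ for all $s$, then $G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): On $\Pi_s(n+s+1)$ the exponent of $u$ in~\eqref{e:coef} is $-1$. If all $t_a\ge2$, the series~\eqref{e:f} is of the kind allowed in Lemma~\ref{l:res}.

(2): Write $t'=(t_0,\ldots,t_{s-1})$. By Euler's identity, $\phi_s(t',1)=(N-s)\phi_{s-1}(t')$. If $(t',1)\in\Pi_s(n+s+1)$, then $t'\in\Pi_{s-1}(n+s)$. Hence $\bar\phi_s$ vanishes on the slice $t_s=1$.

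Next, let $t'\in\ZZ^s$ have sum $n+s+1$, and let $f$ be as in~\eqref{e:f}, with $s-1$ in place of $s$. Since $I$ commutes with $d/du$, the derivative $\frac d{du}G[f]$ is the first variation of $G[f]$ in the direction
\[
\frac{df}{du}=\tfrac12u^{-1/2}+\sum_{a=0}^{s-1}\varepsilon_a\bigl(t_a-\tfrac12\bigr)u^{t_a-3/2}.
\]
By~\eqref{e:coef}, the coefficient of $\varepsilon_0\cdots\varepsilon_{s-1}$ in $G[f]$ does not depend on $u$. Taking the same coefficient in the first variation, we get
\[
0=\tfrac12\phi_s(t',0)+\sum_{a=0}^{s-1}\bigl(t_a-\tfrac12\bigr)\phi_{s-1}(t_0,\ldots,t_a-1,\ldots,t_{s-1}).
\]
The arguments of $\phi_{s-1}$ lie on $\Pi_{s-1}(n+s)$, and hence $\phi_s(t',0)=0$. Integer points are Zariski dense in the slice $t_s=0$, so $\bar\phi_s$ vanishes on it. This proves~(2) if $s\ge2$. It also proves it if $s=1$, because the four zeros $t_1=0,1,n+1,n+2$ of $\Delta_2$ are distinct.

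(3): If $s>k$, every $\bj\in\NN^{s+1}$ with $|\bj|\le k$ has at least two zero entries, and hence $\phi_s=0$ by Lemma~\ref{l:two}. The vectors $v(t)$ span $\QQ^{k+1}$, so $D^{s+1}G=0$ for all $s>k$. Thus $G$ is a polynomial. Since it is homogeneous of degree $N<0$, it is zero.
\end{proof}

\subsection{Proof of Theorem B}\label{ss:B}
For $s\ge1$, let $\mathcal K_s$ be the space of $G\in\mathcal K$ such that $\bar\phi_0=\cdots=\bar\phi_{s-1}=0$. By Lemma~\ref{l:der} we have $\mathcal K_1=\mathcal K$ and $\bigcap_s\mathcal K_s=0$. By the same lemma, $G\mapsto\bar\phi_s$ identifies $\mathcal K_s/\mathcal K_{s+1}$ with a subspace of $H_s(n+s+1,k)$ to which Proposition~\ref{p:key} applies with $q=2$.

Let $\mathcal N$ be the set of partitions $\nu$ with $|\nu|\le k$ and with all parts $\ge2$. Adding parts equal to $1$, we see that $\mathcal N$ has $p(k)$ elements. Call $\nu\in\mathcal N$ \emph{bad} if it is non-empty and
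\[
|\nu|+\nu_1\ge n+\ell(\nu)+2,
\]
and \emph{good} otherwise. By Proposition~\ref{p:key} and Lemma~\ref{l:res}, $\dim I^k_g$ is at most the number of bad partitions. So $\rho_g(k)$ is at least the number of good ones.

To a good $\nu$ with $s$ parts we associate
\[
\mu=(n+s-|\nu|,\ \nu_1-1,\ \ldots,\ \nu_s-1).
\]
This is a partition of $n$, with largest part $n+s-|\nu|$ and Dyson rank $n-|\nu|-1$. We obtain a bijection between the good partitions and the partitions of $n$ of Dyson rank $\ge n-k-1=g-3-2k$. This proves the first assertion.

To a bad $\nu$ with $s$ parts we associate the partition which has parts $\nu_2+1,\ldots,\nu_s+1$, together with $k-|\nu|$ parts equal to $2$, and $|\nu|+\nu_1-n-s-2$ parts equal to $1$. Its size is
\[
(|\nu|-\nu_1+s-1)+2(k-|\nu|)+(|\nu|+\nu_1-n-s-2)=2k-n-3=e .
\]
Its parts $\ge3$ determine $\nu_2,\ldots,\nu_s$, and then the number of parts equal to $2$ determines $\nu_1$. Hence there are at most $p(e)$ bad partitions, and $\rho_g(k)\ge p(k)-p(e)$.

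Lastly, for fixed $k$ the number of good partitions does not decrease as $n$ grows. For $n=k$ it is the number of partitions of $k$ of Dyson rank $\ge-1$. Conjugation of partitions changes the sign of the Dyson rank, so this number is at least $p(k)/2$.\qed

\subsection{Proof of Corollary C}
The case $k=0$ is clear, so let $k\ge1$. Theorem~B gives $\dim I^k_g\le p(e)$, and Item~(3) follows from this and Theorem~A.

If $3k\le g$, then $e<0$, and hence $I^k_g=0$. If $3k>g$, then $I^k_g$ contains $\FZ(k,\sigma)$, where $\sigma$ is empty if $e$ is even, and $\sigma=(1)$ if $e$ is odd. Since $k\ge e+3\ge3$, this polynomial is non-zero by Proposition~\ref{p:ind}, applied with $w=\omega$ and $h=1$. This proves Item~(1).

If $0\le e\le4$, then $3k\ge3e+9\ge4e$, so that Item~(1) of Theorem~A applies. Moreover $a(e)=p(e)$. Therefore $a(e)=\dim\FZ^k_g\le\dim I^k_g\le a(e)$, which proves Item~(2).\qed

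\end{document}
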